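\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Separation by a product of cycles]{On the separation of sets by a product of random maximal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the B\'ona--Pittel formula for the probability that the product of two random maximal cycles keeps given disjoint sets in different cycles. It consists of a count of Euler circuits and two recurrences, and it uses no characters, generating functions, integrals or computer algebra. With a little linear algebra we also obtain their formulas for any number of factors.
\end{abstract}

\maketitle

\section{Introduction}

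The way in which a few marked elements fall into the cycles of a random permutation of $[N]=\{1,\dots,N\}$ is a classical topic. Let $\cS_1,\dots,\cS_t$ be disjoint nonempty subsets of $[N]$, of sizes $\ell_1,\dots,\ell_t$, and let $\ell=\sum_j\ell_j$. A permutation \emph{separates} these sets if none of its cycles meets two of them. For a uniformly random permutation this has probability $\prod_j\ell_j!/\ell!$, because erasing the unmarked elements from the cycles leaves a uniformly random permutation of the marked ones.

No such argument is available for the product $\sigma$ of $k$ independent, uniformly random \emph{maximal} cycles, that is, cycles of length $N$. We write $p(N,\vec\ell;k)$ for the probability that $\sigma$ separates $\cS_1,\dots,\cS_t$.

\subsection{Motivation and earlier results}
The factorizations of a permutation into maximal cycles were counted by Boccara \cite{Boccara} for two factors, and by Stanley \cite{Stanley81} in general. Stanley \cite{Stanley11} later settled the separation of two points for $k=2$. Bernardi, Du, Morales and Stanley \cite{BDMS} expressed $p(N,\vec\ell;2)$ through an alternating sum of $\ell-t+1$ terms. Their method, which allows one factor to have any cycle type, uses symmetric functions and takes as input the enumeration of colored factorizations by Morales and Vassilieva \cite{MV}.

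B\'ona and Pittel \cite{BP} found a formula for every $k$. Their main result on separation, for $k=2$, replaces the alternating sum by a sum of $\ell-t+1$ \emph{positive} terms. The proof starts from Fourier inversion on $S_N$ and the Murnaghan--Nakayama rule. It continues with a multivariate generating function, an integral representation and $\ell-1$ integrations by parts, and it ends with a Wilf--Zeilberger argument carried out with Maple. We know of no other derivation of this formula.

Related probabilities have been studied by F\'eray and Rattan \cite{FR} and Chen \cite{Chen} through recurrences, by Mui \cite{Mui} through a bijection, and by Desai \cite{Desai} through Boccara's integral.

\subsection{Overview: method and results}
Section \ref{prelim} fixes notation and recalls, with its proof, the BEST theorem on Euler circuits.

In Section \ref{two} we prove the B\'ona--Pittel formula, Theorem \ref{main}, in three steps. Lemma \ref{cover} treats sets that cover $[N]$. Lemma \ref{add} reduces the general case to that one, by a one-line identity that marks one more element. The outcome is a value of a rational function, and Lemma \ref{shift} gives a first-order recurrence for this function. Each application of the recurrence produces one term of the positive sum.

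Two intermediate formulas are known, and only their short proofs are offered here. Lemma \ref{cover} is a special case of the result of \cite{MV}; it also appears in \cite{BDMS}, \cite{Chen} and \cite{Mui}. Its translation into Euler circuits goes back to Lass \cite{Lass}, Bernardi \cite{Bernardi} and Bernardi and Morales \cite{BM}, and the version closest to ours is Mui's. We finish with a single edge contraction, in place of his further bijections. Formula \eqref{pR} is in \cite[Section 3.1]{BDMS}, where it is reached by coloring the cycles and evaluating at a negative number of colors. Lemma \ref{add} replaces that argument.

The remaining sections are not needed for Theorem \ref{main}. In Section \ref{anyk} we use Lemma \ref{add} again to get the separation formula of \cite{BP} for every $k$. In Section \ref{other} we derive, in a few lines each, the three other formulas of \cite{BP} on marked elements for general $k$. These two sections rely on one textbook fact about representations of $S_N$.

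\section{Preliminaries}\label{prelim}

We write $(a)_b=a(a-1)\cdots(a-b+1)$. For every $a$ we put $\binom ab=(a)_b/b!$ if $b\ge0$, and $\binom ab=0$ if $b<0$. Throughout, $1\le t\le\ell\le N$, and
\[
m=N-\ell,\qquad d=\ell-t .
\]

Consider a digraph on $[t]$, with loops and multiple arcs allowed, in which vertex $j$ has indegree and outdegree $\ell_j\ge1$. An \emph{Euler circuit} is a maximal cycle $c$ on the set of arcs such that, for every arc $x$, the arc $c(x)$ starts where $x$ ends. A \emph{tree} is a tuple of arcs $(x_1,\dots,x_{t-1})$, with $x_j$ leaving $j$, that leads from every vertex to $t$. The following is the BEST theorem \cite{BEST}, with its standard proof.

\begin{lemma}\label{best}
The number of Euler circuits is $\prod_j(\ell_j-1)!$ times the number of trees.
\end{lemma}

\begin{proof}
Fix an arc $x_t$ leaving $t$. A circuit, read from $x_t$, orders the arcs leaving each vertex, and these orders determine it. The last arcs $x_1,\dots,x_{t-1}$ leaving $1,\dots,t-1$ form a tree, since if $x_i$ ends at $j\ne t$, then $x_j$ is used later than $x_i$.

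Conversely, given a tree, take any of the $\prod_j(\ell_j-1)!$ systems of orders in which its arcs come last and $x_t$ comes first. Walk from $t$, always along the first unused arc. As indegrees equal outdegrees, the walk can stop only at $t$, with all arcs entering $t$ used. If $x_i$ has been used, then so have all arcs leaving $i$, and hence all arcs entering $i$. Going backwards along the tree from $t$, we see that every arc is used.
\end{proof}

\section{Probability that the product of two cycles separates the sets}\label{two}

This section proves the following result \cite[Theorem 5.5]{BP}.

\begin{theorem}\label{main}
For all disjoint nonempty sets $\cS_1,\dots,\cS_t\subseteq[N]$,
\begin{multline}\label{BPformula}
p(N,\vec\ell;2)=\frac{(N-\ell)!\,\prod_j\ell_j!}{(N-1)!\,(N+t)}
\Biggl[(-1)^{N+\ell}\frac{\binom{N-1}{t-2}}{\binom{N+\ell}{\ell-t}}\\
+\frac{(N+t)(N+1)_{\ell+1}}{(N-t+1)(N+\ell)!\,(\ell)_t}
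\sum_{\nu=0}^{\ell-t}\frac{(N+\ell-\nu-1)!\,(N-1)_{\nu}}{(\ell-t-\nu)!\,(N-t)_{\nu}}\Biggr].
\end{multline}
\end{theorem}

\subsection{When the sets cover $[N]$}

\begin{lemma}\label{cover}
If $\ell=N$, then
\[
p(N,\vec\ell;2)=\frac{\prod_j\ell_j!}{(N-1)!\,(N-t+1)}.
\]
\end{lemma}

\begin{proof}
Write $\sigma=c'c^{-1}$, with $c$ and $c'$ independent uniform maximal cycles, and let $f(x)=j$ for $x\in\cS_j$. Let $G(c)$ be the digraph on $[t]$ that has, for each $x\in[N]$, an arc named $x$ from $f(x)$ to $f(c(x))$. Now $\sigma$ separates the sets if and only if $f(c'(x))=f(c(x))$ for all $x$, that is, if and only if $c'$ is an Euler circuit of $G(c)$. By Lemma \ref{best}, it suffices to show that each of the $\ell_1\cdots\ell_{t-1}$ tuples $(x_1,\dots,x_{t-1})\in\cS_1\times\dots\times\cS_{t-1}$ satisfies
\[
\pr\bigl((x_1,\dots,x_{t-1})\text{ is a tree in }G(c)\bigr)=\frac{\ell_t}{N-t+1}.
\]

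We use induction on $t$. For $t=1$ both sides are $1$. For $t\ge2$, condition on $y=c(x_1)$, which is uniform on $[N]\setminus\{x_1\}$. If $y\in\cS_1$, then $x_1$ is a loop and the tuple is not a tree. If $y\in\cS_j$ with $j\ne1$, erase $x_1$ from the cycle $c$ and move the rest of $\cS_1$ into $\cS_j$. We get a uniform maximal cycle on $N-1$ elements, divided into $t-1$ sets. Its digraph is $G(c)$ with the arc $x_1$ contracted, so the tuple is a tree if and only if $(x_2,\dots,x_{t-1})$ is a tree in the new digraph. The last set now has $\ell_t$ elements, plus $\ell_1-1$ more if $y\in\cS_t$. By induction, the probability is
\[
\frac{(N-\ell_1)\,\ell_t+\ell_t\,(\ell_1-1)}{(N-1)(N-t+1)}=\frac{\ell_t}{N-t+1}.\qedhere
\]
\end{proof}

\subsection{Marking one more element}

The next lemma holds for any random permutation. Put
\[
b_i=\binom{1-t}{i}\binom{N+t-1}{m-i},
\]
so that $b_i=0$ unless $0\le i\le m$. We will use twice that, as $N=\ell+m$,
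\begin{equation}\label{absorb}
(\ell+t+i)\binom{N+t-1}{m-i-1}=(m-i)\binom{N+t-1}{m-i}.
\end{equation}

\begin{lemma}\label{add}
Suppose that a random permutation of $[N]$ separates $\cS_1,\dots,\cS_t$ with probability $a_t\prod_j\ell_j!$ whenever $\ell=N$, where $a_t$ depends only on $t$. Then for every $\ell$ this probability is $a(\ell,t)\prod_j\ell_j!$, where $a(N,t)=a_t$ and
\begin{equation}\label{rec}
a(\ell,t)=(\ell+t)\,a(\ell+1,t)-(t-1)\,a(\ell+1,t+1)\qquad(\ell<N).
\end{equation}
Explicitly, $a(\ell,t)=m!\sum_{i=0}^m b_i\,a_{t+i}$.
\end{lemma}

\begin{proof}
Let $\ell<N$, and take an element $x$ outside all the sets. Let $E$ be the event of separation. Let $E_j$ be the same event with $x$ added to $\cS_j$, and $E_0$ the same event with $\{x\}$ added as a new set. Then
\[
1_E=1_{E_1}+\dots+1_{E_t}-(t-1)\,1_{E_0}.
\]
Indeed, outside $E$ all terms vanish. On $E$, either the cycle of $x$ meets some $\cS_j$, and only $E_j$ occurs, or it meets none, and all of $E_0,\dots,E_t$ occur. Take expectations. Since $\sum_j(\ell_j+1)=\ell+t$, downward induction on $\ell$ gives the first claim.

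The explicit formula is clear for $m=0$. If it holds for $m-1$, then the coefficient of $a_{t+i}$ on the right of \eqref{rec}, divided by $(m-1)!$, is
\begin{multline*}
(\ell+t)\binom{1-t}{i}\binom{N+t-1}{m-i-1}+(1-t)\binom{-t}{i-1}\binom{N+t}{m-i}\\
=\binom{1-t}{i}\left[(\ell+t+i)\binom{N+t-1}{m-i-1}+i\binom{N+t-1}{m-i}\right]=m\,b_i .
\end{multline*}
Here we used $(1-t)\binom{-t}{i-1}=i\binom{1-t}{i}$, Pascal's rule and \eqref{absorb}.
\end{proof}

Lemmas \ref{cover} and \ref{add} together give
\begin{equation}\label{pR}
p(N,\vec\ell;2)=\frac{m!\,\prod_j\ell_j!}{(N-1)!}\,R(N-t+1),
\qquad R(z):=\sum_{i=0}^m\frac{b_i}{z-i}.
\end{equation}

\subsection{The positive sum}

\begin{lemma}\label{shift}
The rational function $R$ satisfies
\begin{equation}\label{Rrec}
(z+1)(z+\ell+t)\,R(z+1)-(z-m)(z+t-1)\,R(z)=(N+1)\binom N\ell .
\end{equation}
\end{lemma}

\begin{proof}
The left side can only have simple poles, at integers. Its residue at $z=i$ is
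\[
(i+1)(\ell+t+i)\,b_{i+1}-(m-i)(1-t-i)\,b_i ,
\]
which is zero by \eqref{absorb} and $(i+1)\binom{1-t}{i+1}=(1-t-i)\binom{1-t}{i}$. So the left side is a polynomial. As $z\to\infty$, the factor multiplying $b_i$ in it is
\[
(z+\ell+t+i)-(z-m+t-1+i)+O(1/z)=N+1+O(1/z).
\]
The polynomial is therefore the constant $(N+1)\sum_i b_i$, and $\sum_ib_i=\binom Nm=\binom N\ell$ by Vandermonde's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At $z=N-t-\nu$, identity \eqref{Rrec} reads
\[
R(N-t+1-\nu)=\frac{(N+1)\binom N\ell+(N-1-\nu)\,(d-\nu)R(N-t-\nu)}{(N-t+1-\nu)(N+\ell-\nu)}.
\]
Apply this for $\nu=0,1,\dots,d$. At the last step $z=m$, and $(d-\nu)R(N-t-\nu)$ stands for the value of $(z-m)R(z)$ there, which is $b_m$. We obtain
\begin{multline}\label{unrolled}
R(N-t+1)=\frac{b_m\,d!\,(N-1)_{d+1}}{(N-t+1)_{d+1}\,(N+\ell)_{d+1}}\\
+(N+1)\binom N\ell\sum_{\nu=0}^d\frac{(d)_\nu\,(N-1)_\nu}{(N-t+1)_{\nu+1}\,(N+\ell)_{\nu+1}}.
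\end{multline}
By \eqref{pR}, this is \eqref{BPformula}, term by term. Indeed, $b_m=(-1)^m(m+t-2)_m/m!$, so
\[
\frac{b_m\,(N-1)_{d+1}}{(N-t+1)_{d+1}}=(-1)^m\frac{(N-1)_{N-t+1}}{(N-t+1)!}=(-1)^{N+\ell}\binom{N-1}{t-2},
\]
while $(N+\ell)_{d+1}/d!=(N+t)\binom{N+\ell}{d}$. The $\nu$-th terms of the two sums match because
\[
(N+1)\binom N\ell(d)_\nu=\frac{(N+1)_{\ell+1}}{(\ell)_t\,(d-\nu)!},\qquad
\frac1{(N+\ell)_{\nu+1}}=\frac{(N+\ell-\nu-1)!}{(N+\ell)!},
\]
and $(N-t+1)_{\nu+1}=(N-t+1)(N-t)_\nu$.
\end{proof}

\section{Probability that the product of $k$ cycles separates the sets}\label{anyk}

For general $k\ge1$ we need a substitute for Lemma \ref{cover}. Let $S_N$ act on the space $V$ of vectors in $\mathbb C^N$ with coordinate sum zero. The fact we quote is that the exterior powers $\Lambda^jV$, $0\le j\le N-1$, are irreducible \cite[Proposition 3.12]{FH}. With $\chi_j$ the character of $\Lambda^jV$, put
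\[
D_s(x):=\det(I-xs|_V)=\sum_j(-x)^j\chi_j(s)=\frac1{1-x}\prod_{C}\bigl(1-x^{|C|}\bigr),
\]
the product being over the cycles $C$ of $s$. This is a classical description of the hook characters; see also \cite[Lemma 2.1]{Desai}. For $E\subseteq S_N$ let $D_E=\sum_{s\in E}D_s$, and let
\[
\theta_j=(-1)^j\binom{N-1}{j}^{-1}.
\]
The next lemma is a form of Stanley's formula \cite{Stanley81}.

\begin{lemma}\label{hook}
For every $E\subseteq S_N$,
\[
\pr(\sigma\in E)=\frac1{N!}\sum_{j=0}^{N-1}\theta_j^{\,k-1}\,[x^j]D_E(x).
\]
\end{lemma}

\begin{proof}
For a maximal cycle $c$ we have $D_c=1+x+\dots+x^{N-1}$, so $\chi_j(c)=(-1)^j$. By Schur's lemma, the average of all maximal cycles acts on $\Lambda^jV$ as the scalar $\theta_j$. Also, $D_s(1)$ is $N$ if $s$ is a maximal cycle, and $0$ otherwise. Let $\tau$ be the inverse of the product of the first $k-1$ factors of $\sigma$. Then $\sigma=s$ if and only if the last factor is $\tau s$. Hence
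\[
\pr(\sigma=s)=\frac{\ex\,D_{\tau s}(1)}{N!}=\frac1{N!}\sum_j(-1)^j\theta_j^{\,k-1}\chi_j(s).\qedhere
\]
\end{proof}

Each $D_E$ that we need comes from the identity
\begin{equation}\label{strings}
\sum_{\pi\in S_n}\ \prod_{C\text{ cycle of }\pi}\Bigl(1-\prod_{i\in C}w_i\Bigr)
=n!\Bigl(1-\frac{w_1+\dots+w_n}{n}\Bigr)\qquad(n\ge1).
\end{equation}
To see it, note that the coefficient of $\prod_{i\in B}w_i$ on the left is $(n-|B|)!\,(-1)^{|B|}$ times the sum of the signs of all permutations of $B$. That sum is zero if $|B|\ge2$.

We can now prove \cite[Lemma 5.1]{BP}.

\begin{theorem}\label{general}
Let $\alpha=t-1$ for odd $k$ and $\alpha=N+t$ for even $k$, and let
\[
K(r)=[\xi^{r-\ell+t}\eta^{N-\ell}]\Bigl(\frac{1-\xi}{1-\eta}\Bigr)^{t-1}(1-\xi\eta)^{-\ell-1}.
\]
Then
\[
p(N,\vec\ell;k)=\frac{(-1)^\alpha\prod_j\ell_j!}{(N)_\ell}\sum_{r=\ell-t}^{N-1}(-1)^{(k+1)r}\binom{N-1}{r}^{1-k}K(r).
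\]
\end{theorem}

\begin{proof}
If the sets cover $[N]$ and $E$ is the event of separation, then \eqref{strings} gives $D_E=(1-x)^{t-1}\prod_j\ell_j!$. So Lemma \ref{add} applies, with $a_t=\frac1{N!}\sum_j\theta_j^{\,k-1}[x^j](1-x)^{t-1}$. Put
\[
F_{\ell,t}=\xi^{\ell-t}\Bigl(\frac{\xi-1}{1-\eta}\Bigr)^{t-1}(1-\xi\eta)^{-\ell-1}.
\]
Since $\alpha\equiv(k-1)(N-1)+t-1\pmod 2$, the claim is that
\[
a(\ell,t)=\frac{m!}{N!}\sum_{j=0}^{N-1}\theta_j^{\,k-1}\,[\xi^{N-1-j}\eta^m]F_{\ell,t}.
\]
This holds for $m=0$, as $F_{N,t}=\xi^{N-1}(1-1/\xi)^{t-1}$ at $\eta=0$. The right side also satisfies \eqref{rec}, because
\[
\frac{\partial F_{\ell,t}}{\partial\eta}
=\Bigl(\frac{t-1}{1-\eta}+\frac{(\ell+1)\xi}{1-\xi\eta}\Bigr)F_{\ell,t}
=(\ell+t)F_{\ell+1,t}-(t-1)F_{\ell+1,t+1}.\qedhere
\]
\end{proof}

\section{Probabilities of three other events concerning $[\ell]$}\label{other}

The following formulas are Theorems 4.2, 4.5 and 6.1 of \cite{BP}, written with $j=N-\lambda_1$. The event in (c) is there called blocking of $[\ell]$.

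\begin{theorem}
Let $k\ge1$ and $1\le\ell\le N$.

\smallskip\noindent
{\rm(a)} Every cycle of $\sigma$ meets $[\ell]$ with probability
\[
\binom N\ell^{-1}\sum_{j=0}^{N-\ell}\theta_j^{\,k-1}\binom{N-1-j}{\ell-1}.
\]
{\rm(b)} The set $[\ell]$ lies in one cycle of $\sigma$ with probability
\[
\frac1\ell+\frac1\ell\binom N\ell^{-1}\sum_{j=1}^{N-1}\theta_j^{\,k-1}\left[\binom{N-1}{\ell-1}-\binom{j-1}{\ell-1}\right].
\]
{\rm(c)} For $\ell<N$, the sets $\sigma([\ell])$ and $[\ell]$ are disjoint with probability
\[
\binom N\ell^{-1}\left[\binom{N-\ell}{\ell}+\frac{(-1)^{k+1}}{(N-1)^{k-1}}\binom{N-\ell-1}{\ell-1}\right].
\]
\end{theorem}

\begin{proof}
By Lemma \ref{hook}, it is enough to find $D_E$ for each event $E$.

(a) Cut the cycles in front of each element of $[\ell]$. This gives $\ell$ strings, whose lengths $n_1,\dots,n_\ell$ form a composition of $N$. Given the lengths, the strings can be filled in $(N-\ell)!$ ways and then joined according to any $\pi\in S_\ell$. By \eqref{strings} with $w_i=x^{n_i}$, and by symmetry,
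\[
D_E=\ell!\,(N-\ell)!\sum_{n_1,\dots,n_\ell}\frac{1-x^{n_1}}{1-x}.
\]
The coefficient of $x^j$ in the sum counts the compositions with $n_1>j$, and there are $\binom{N-1-j}{\ell-1}$ of them.

(b) There are $\binom{N-\ell}{n-\ell}(n-1)!$ cycles of length $n$ that contain $[\ell]$. If $n<N$, the permutations of the other elements contribute $(N-n)!\,(1-x)$, by \eqref{strings}. So
\[
\frac{D_E}{(\ell-1)!\,(N-\ell)!}=\sum_{n=\ell}^{N-1}\binom{n-1}{\ell-1}(1-x^n)+\binom{N-1}{\ell-1}\frac{1-x^N}{1-x}.
\]
The constant term is $\binom N\ell$, and for $1\le j\le N-1$ the coefficient of $x^j$ is the bracket in (b).

(c) If $2\ell>N$, both the probability and the formula are zero. Otherwise choose the images of $1,\dots,\ell$ in one of $(N-\ell)_\ell$ ways, and attach each of these elements to its image. This leaves $\ell$ strings of length $2$ and $N-2\ell$ of length $1$, to be joined according to any $\pi\in S_{N-\ell}$. By \eqref{strings},
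\[
\frac{D_E}{(N-\ell)_\ell\,(N-\ell)!}=\frac1{1-x}\Bigl(1-\frac{\ell x^2+(N-2\ell)x}{N-\ell}\Bigr)=1+\frac{\ell x}{N-\ell}.\qedhere
\]
\end{proof}

\end{document}
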